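\documentclass[11pt]{amsart}
\usepackage{times,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wQ}{\widetilde{Q}}
\def\la{\lambda}
\def\si{\sigma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rep}{Rep}

\title[Connection coefficients of Macdonald polynomials]{Small cumulants and the support of the connection coefficients of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every positive integer $k$ we determine which Macdonald polynomials $P_\mu(q,t)$ occur in the expansion of $P_\la(q,t^k)$. Distribute the parts of $\mu$ cyclically among $k$ partitions. Then $P_\mu(q,t)$ occurs if and only if $s_\la$ occurs in the product of the corresponding $k$ Schur functions. The same criterion holds for Jack polynomials, and the nonzero coefficients are positive near both ends of the range of the Jack parameter. As a consequence, the Schur coefficients in Haglund's positivity conjecture vanish unless a system of Horn inequalities holds. The proof shows that the cumulants of certain constant terms are governed by the stable representations of a quiver.
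\end{abstract}

\maketitle

\section{Introduction}

\subsection{Macdonald polynomials}

The Macdonald polynomials $P_\la(q,t)$ and their integral forms $J_\la(q,t)$ \cite{Mac} specialize to Schur functions at $t=q$ and to monomial functions at $t=1$. They degenerate to the Jack polynomials
\[ P^{(\theta)}_\la:=\lim_{q\to1}P_\la(q,q^\theta),\qquad \theta>0. \]
Many of the main questions about them concern a change of basis. Haiman \cite{Hai} proved that $J_\la$ is positive in the plethystic Schur basis $s_\mu[X(1-t)]$. Do\l\k{e}ga \cite{Dol17} proved that the cumulants of order $r$ of Macdonald polynomials are divisible by $(q-1)^{r-1}$. He conjectured that Haiman's theorem extends to the quotients; see \cite{Dol19,HT} for published progress.

The expansion of $J_\la$ in the \emph{ordinary} Schur basis has coefficients of both signs. Haglund conjectured that positivity returns on the curves $t=q^k$:
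\begin{equation}\label{eq:Haglund}
\frac{[s_\mu]\,J_\la(q,q^k)}{(1-q)^{|\la|}}\in\N[q].
\end{equation}
Special cases were obtained by Yoo \cite{Yoo} and Bhattacharya \cite{Bha}, and the Jack version is studied in \cite{AHW}. A basic obstacle to a positive formula is that many of these coefficients vanish for no visible reason, even when $\mu$ is dominated by $\la$. In this paper we explain these cancellations by solving a two-parameter problem which contains them.

\subsection{The support of the connection coefficients}

Fix an integer $k\ge1$. We define the \emph{connection coefficients} by
\[
P_\la(q,t^k)=\sum_\mu C^{(k)}_{\la\mu}(q,t)\,P_\mu(q,t),\qquad
P^{(k\theta)}_\la=\sum_\mu c^{(k)}_{\la\mu}(\theta)\,P^{(\theta)}_\mu .
\]
They are rational functions, and $c^{(k)}_{\la\mu}(\theta)=\lim_{q\to1}C^{(k)}_{\la\mu}(q,q^\theta)$. For $1\le i\le k$ we set
\[ \mu^{[i]}:=(\mu_i,\mu_{i+k},\mu_{i+2k},\dots). \]

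\begin{definition}
We say that $\la$ \emph{$k$-dominates} $\mu$ if $s_\la$ occurs in $s_{\mu^{[1]}}\cdots s_{\mu^{[k]}}$.
\end{definition}

For $k=1$ this relation is equality, and for $k\ge\ell(\mu)$ it is the dominance order. By \cite{Kly,KT}, it holds if and only if there are Hermitian matrices with spectra $\mu^{[1]},\dots,\mu^{[k]}$ whose sum has spectrum $\la$, all spectra being padded with zeros. It is therefore described by Horn's inequalities.

Our main result is the following.

\begin{theorem}\label{thm:main}
For any $k\ge1$ and any partitions $\la,\mu$ of the same size, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the rational function $C^{(k)}_{\la\mu}(q,t)$ is not zero;
\item[(b)] the rational function $c^{(k)}_{\la\mu}(\theta)$ is not zero;
\item[(c)] $\la$ $k$-dominates $\mu$.
\end{enumerate}
If they hold, then $c^{(k)}_{\la\mu}(\theta)>0$ for all sufficiently small and all sufficiently large $\theta>0$.
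\end{theorem}

Here are two examples.
\begin{itemize}
\item For $\la=(n)$ the condition reads $\ell(\mu)\le k$. This is classical: by the Cauchy identity the coefficient is a nonzero multiple of $P_\mu(1,t,\dots,t^{k-1})$.
\item For $k=2$ and $\mu=(2,1,1,1)$ we have
\[ s_{21}s_{11}=s_{32}+s_{311}+s_{221}+s_{2111}. \]
So $P_\mu(q,t)$ occurs in $P_\la(q,t^2)$ for exactly these four partitions $\la$. It does not occur for $\la=(4,1)$, although $(4,1)$ dominates $\mu$.
\end{itemize}

The proof also yields a reciprocity law for Littlewood--Richardson coefficients. We write $\la'$ for the conjugate partition.

\begin{corollary}\label{cor:rec}
The partition $\la$ $k$-dominates $\mu$ if and only if $\mu'$ $k$-dominates $\la'$.
\end{corollary}

\subsection{Schur expansions and Haglund's conjecture}

Setting $t=q$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:Haglund}
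Suppose that $\la$ does not $k$-dominate $\mu$. Then the polynomial in \eqref{eq:Haglund} is zero. Moreover, $[s_\mu]J_\la(q,t)$ is divisible by $(t-q)(t-q^2)\cdots(t-q^k)$.
\end{corollary}

We do not prove \eqref{eq:Haglund}. Our converse statement concerns generic parameters, so it does not exclude further zeros on the line $t=q$. We expect that there are none.

\begin{conjecture}
If $\la$ $k$-dominates $\mu$, then $C^{(k)}_{\la\mu}(q,t)>0$ for all $0<q,t<1$.
\end{conjecture}

\subsection{Related problems}

In two variables the connection coefficients are given by Rogers' formula for $q$-ultraspherical polynomials \cite[Section 7.6]{GR}. Their continuous analogues are the Sonine formulas of Dunkl theory, which can fail to be positive for general pairs of parameters \cite{RV}. We know of no earlier description of their support in higher rank.

Several ideas in the proof come from elsewhere.
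\begin{itemize}
\item The iterated integrals for $P_\la$ are those of Awata, Odake and Shiraishi \cite{AOS}.
\item That contour integrals of this type obey Serre relations is familiar from screening operators \cite{BMP}.
\item The Harder--Narasimhan recursion for quivers is due to Reineke \cite{Rei}, and tree formulas for Euler characteristics of quiver moduli appear in \cite{RSW}.
\item Studying a degeneration of Macdonald polynomials through a small cumulant property is the approach of \cite{Dol17}. Here we apply it to constant terms, and we determine the sign of the leading coefficient.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:proof} explains the idea of the proof and deduces Theorem~\ref{thm:main} from two intermediate results. The first is a vanishing theorem, proved in Section~\ref{sec:serre}. The second is a positivity theorem, proved with cumulants in Section~\ref{sec:cumulants}.

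\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}

We write $\mu^1\cup\dots\cup\mu^k$ for the partition whose parts are those of $\mu^1,\dots,\mu^k$. Its conjugate is the entry-wise sum of their conjugates.

\begin{proposition}[Lam--Postnikov--Pylyavskyy \cite{LPP}]\label{prop:LPP}
If $\mu=\mu^1\cup\dots\cup\mu^k$, then $s_{\mu^{[1]}}\cdots s_{\mu^{[k]}}-s_{\mu^1}\cdots s_{\mu^k}$ has nonnegative Schur coefficients.
\end{proposition}

Thus $\la$ $k$-dominates $\mu$ if and only if $s_\la$ occurs in $s_{\mu^1}\cdots s_{\mu^k}$ for \emph{some} decomposition $\mu=\mu^1\cup\dots\cup\mu^k$. Empty partitions are allowed, so $j$-dominance implies $k$-dominance for $j\le k$.

\subsection{Macdonald polynomials as orthogonal polynomials}

The following facts are in \cite[Chapter VI, Sections 4, 5, 9 and 10]{Mac}. Let $0<q,t<1$. For finite alphabets $x,y$ put
\[
\Delta(x;q,t):=\prod_{a\ne b}\frac{(x_a/x_b;q)_\infty}{(tx_a/x_b;q)_\infty},\qquad
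\Pi(y/x;q,t):=\prod_{a,b}\frac{(ty_b/x_a;q)_\infty}{(y_b/x_a;q)_\infty}.
\]
All integrals over tori are taken with respect to the Haar probability measure. The polynomials $P_\rho(x)$ with $\ell(\rho)\le n$ are orthogonal on the torus $|x_1|=\dots=|x_n|$ for the positive weight $\Delta$. They satisfy
\[ (x_1\cdots x_n)^mP_\rho(x)=P_{\rho+(m^n)}(x). \]
The Cauchy identity reads $\Pi(y/x)=\sum_\rho b_\rho P_\rho(y)P_\rho(1/x)$, with $b_\rho>0$. Hence, for $\ell(\rho)\le n$ and $|y_b|<|x_a|$,
\begin{equation}\label{eq:AOS}
\int P_\rho(x)\,\Delta(x)\,\Pi(y/x)\,dx=(\text{a positive constant})\cdot P_\rho(y).
\end{equation}
The same statements hold for Jack polynomials, with
\[ \Delta=\prod_{a<b}|1-x_a/x_b|^{2\theta},\qquad \Pi=\prod_{a,b}(1-y_b/x_a)^{-\theta}. \]
We shall also use the dual Cauchy identity
\begin{equation}\label{eq:dual}
\sum_\la P^{(\theta)}_\la(x)\,P^{(1/\theta)}_{\la'}(y)=\prod_{a,b}(1+x_ay_b).
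\end{equation}

\subsection{Quivers}\label{sec:quivers}

Consider a finite quiver without oriented cycles and an integral linear form $\si$ on its dimension vectors. The \emph{slope} of a nonzero representation $X$ is $\si(\dim X)/|\dim X|$, where $|\cdot|$ is the sum of the coordinates. The representation is \emph{semistable} if no nonzero subrepresentation has larger slope. It is \emph{stable} if all nonzero proper subrepresentations have smaller slope.

We use the following standard facts \cite{King,Rei}.
\begin{itemize}
\item Every representation has a unique \emph{Harder--Narasimhan filtration}, whose subquotients are semistable with strictly decreasing slopes. Its formation commutes with extensions of perfect fields.
\item There is no nonzero map from a semistable representation to a semistable representation of smaller slope.
\item Suppose that all semistable representations of a given dimension vector are stable. Then they form a principal bundle over a projective variety. The group is the base change group modulo scalars.
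\end{itemize}

\begin{proposition}[King \cite{King}, Derksen--Weyman \cite{DW}]\label{prop:King}
Let $V_j$ be complex vector spaces whose dimension vector is annihilated by $\si$. They carry a semistable representation if and only if $\bigotimes_j(\det V_j)^{\si_j}$ occurs in
\[ \bigotimes_{j\to j'}\operatorname{Sym}(V_j\otimes V_{j'}^*). \]
\end{proposition}

Isomorphism-invariant constructible functions on complex representations form an associative algebra under the product
\[ (f*g)(X):=\int_{Y\subset X}f(Y)\,g(X/Y)\,d\chi. \]
Here one integrates over the subrepresentations of $X$ with respect to the Euler characteristic. Let $e_j$ be the characteristic function of the simple representation at the vertex $j$.

\begin{proposition}[Schofield; see {\cite[Section 10]{Lus}} and {\cite[Section 1.1]{GLS}}]\label{prop:Schofield}
The functions $e_j$ generate the enveloping algebra of the positive part of the Kac--Moody algebra of the underlying graph. They are its Chevalley generators.
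\end{proposition}

\section{The support of the connection coefficients}\label{sec:proof}

The idea is as follows. We write the connection coefficient as one member $Z_\delta$ of a family of constant terms $Z_\beta$, indexed by dimension vectors of a path. We then unfold the path into a quiver with $k$ branches. If this quiver has no semistable representation above $\beta$, then $Z_\beta$ vanishes. Knowing this for \emph{all} $\beta$ kills most cumulants of the family. The leading term of $Z_\delta$ at $\theta=0$ involves only the smallest surviving cumulants, and these turn out to be positive.

\subsection{Constant terms}

Fix $\la,\mu$ of the same size, and fix $N\ge\max(\ell(\la),\ell(\mu),1)$. Consider the path
\[ 1\to2\to\dots\to2N. \]
A vertex $i\le N$ is called \emph{heavy} and has $k_i:=k$. A vertex $i>N$ is called \emph{light} and has $k_i:=1$. We define
\[
\langle\beta,\gamma\rangle:=\sum_{i\le 2N}k_i\beta_i\gamma_i-\sum_{i<2N}k_i\beta_i\gamma_{i+1},\qquad
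\delta:=(1,2,\dots,N,N,\dots,2,1).
\]
We also define a linear form $\si$ by
\[ \si_j:=\la_j-\la_{j+1},\qquad \si_{2N+1-j}:=-(\mu_j-\mu_{j+1})\qquad(1\le j\le N). \]
Then $\si(\delta)=|\la|-|\mu|=0$.

For $\beta\in\N^{2N}$, let $x^{(i)}$ be an alphabet of $\beta_i$ variables, said to be of \emph{type} $i$. Put
\[
\Phi_\beta:=\prod_{i\le2N}\Big(\prod_a x^{(i)}_a\Big)^{\si_i}\Delta(x^{(i)};q,t^{k_i})\ \prod_{i<2N}\Pi(x^{(i+1)}/x^{(i)};q,t^{k_i}).
\]
Let $Z_\beta(q,t)$ be the integral of $\Phi_\beta$ over the torus $|x^{(i)}_a|=2^{-i}$. Let $Z_\beta(\theta)$ be its Jack analogue, in which the parameter at the vertex $i$ is $k_i\theta$.

\begin{lemma}\label{lem:CT}
For $0<q,t<1$, the number $Z_\delta(q,t)$ is a positive multiple of $C^{(k)}_{\la\mu}(q,t)$. For $\theta>0$, the number $Z_\delta(\theta)$ is a positive multiple of $c^{(k)}_{\la\mu}(\theta)$.
\end{lemma}

\begin{proof}
Integrate out $x^{(1)},\dots,x^{(N)}$ in this order, using \eqref{eq:AOS}. After $j$ steps we have a positive multiple of $P_\rho(x^{(j+1)};q,t^k)$, where
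\[ \rho=(\la_1-\la_{j+1},\dots,\la_j-\la_{j+1}). \]
So we end with $P_\la(x^{(N+1)};q,t^k)$.

In the same way, integrate out $x^{(2N)},\dots,x^{(N+2)}$, applying \eqref{eq:AOS} to the inverted variables. Together with the monomial at the vertex $N+1$, this gives a positive multiple of $P_\mu(1/x^{(N+1)};q,t)$. The remaining integral is the scalar product of these two polynomials for the weight $\Delta(\,\cdot\,;q,t)$, and orthogonality finishes the proof. The Jack case is identical.
\end{proof}

\subsection{The unfolded quiver}

Let $\wQ$ be the quiver obtained from the path by keeping the heavy part and taking $k$ disjoint copies of the light part. Each copy is attached by its own arrow leaving $N$. Thus the light vertices of $\wQ$ are pairs $(i,c)$, where $c\in\mathbb{Z}/k$ is called the \emph{colour}.

The \emph{total dimension} of a representation of $\wQ$ is the vector in $\N^{2N}$ obtained by summing its dimensions over the colours. Slopes are computed by applying $\si$ to the total dimension.

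\begin{definition}
A nonzero vector $\beta\in\N^{2N}$ is \emph{semistable} if it is the total dimension of a semistable complex representation of $\wQ$. It is \emph{balanced} if in addition $\si(\beta)=0$.
\end{definition}

Taking direct sums shows that a sum of balanced vectors is balanced.

\begin{lemma}\label{lem:criterion}
The vector $\delta$ is balanced if and only if $\la$ $k$-dominates $\mu$.
\end{lemma}

\begin{proof}
Choose spaces of total dimension $\delta$, and let $n^c_j$ be the dimension at $(2N+1-j,c)$. Thus $\sum_c n_j^c=j$. We compute the multiplicity in Proposition~\ref{prop:King} by Cauchy's formula
\[ \operatorname{Sym}(V\otimes W^*)=\bigoplus_\rho S^\rho V\otimes S^\rho W^*. \]

Put $m_j:=\mu_j-\mu_{j+1}$. Start from the end of the branch of colour $c$. The partition on each arrow is forced, because passing the vertex $(2N+1-j,c)$ adds $m_j$ columns of height $n^c_j$. The multiplicity is zero unless
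\begin{equation}\label{eq:mono}
n^c_i\le n^c_j\quad\text{whenever } i<j \text{ and } m_i>0 .
\end{equation}
If \eqref{eq:mono} holds, the arrow leaving $N$ carries the partition $\mu^c$ having $m_j$ columns of height $n^c_j$ for each $j$. The conjugates of the $\mu^c$ then add up to $\mu'$, so $\mu=\bigcup_c\mu^c$. Conversely, every such decomposition arises. Indeed, distribute the indices $1,\dots,N$ accordingly, and let $n^c_j$ count the indices at most $j$ that have colour $c$.

The partitions on the arrows between heavy vertices are forced in the same way. The remaining condition, at the vertex $N$, gives the multiplicity of $s_\la$ in $\prod_c s_{\mu^c}$. We conclude by Proposition~\ref{prop:LPP}.
\end{proof}

\subsection{Proof of the main result}

The two intermediate results are the following.

\begin{theorem}\label{thm:vanish}
Suppose that $\beta\neq0$ is not balanced. Then $Z_\beta(q,q^l)=0$ for all $0<q<1$ and all integers $l\ge1$. Moreover, $Z_\beta(\theta)=0$ for all $\theta>0$.
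\end{theorem}

\begin{theorem}\label{thm:positive}
Suppose that $\beta$ is balanced, and let $r$ be the largest number of terms in a decomposition of $\beta$ into balanced vectors. Then there is $a>0$ such that
\[ Z_\beta(\theta)=a\,\theta^{|\beta|-r}+O(\theta^{|\beta|-r+1})\qquad(\theta\to0^+). \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rec}]
Suppose that (c) fails. By Lemmas~\ref{lem:CT} and~\ref{lem:criterion} and Theorem~\ref{thm:vanish}, the rational function $C^{(k)}_{\la\mu}$ vanishes on all the curves $t=q^l$. Hence it is zero, and (a) implies (c).

If (c) holds, then Theorem~\ref{thm:positive} gives $c^{(k)}_{\la\mu}(\theta)>0$ for small $\theta$. So (c) implies (b). Finally (b) implies (a), since $c^{(k)}_{\la\mu}$ is a limit of $C^{(k)}_{\la\mu}$.

Now compare \eqref{eq:dual} for $k\theta$ and for $\theta$, and extract the coefficient of $P^{(\theta)}_\mu(x)$. This gives
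\[ P^{(1/\theta)}_{\mu'}=\sum_\la c^{(k)}_{\la\mu}(\theta)\,P^{(1/k\theta)}_{\la'},
\qquad\text{that is,}\qquad
c^{(k)}_{\la\mu}(\theta)=c^{(k)}_{\mu'\la'}\Big(\frac1{k\theta}\Big). \]
Corollary~\ref{cor:rec} follows from the equivalence of (b) and (c). Positivity for large $\theta$ follows from positivity for small $\theta$, applied to the pair $(\mu',\la')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Haglund}]
For every $j\le k$, the partition $\la$ does not $j$-dominate $\mu$. Therefore
\[ [s_\mu]P_\la(q,q^j)=C^{(j)}_{\la\mu}(q,q)=0. \]
Since $[s_\mu]J_\la(q,t)$ is a polynomial, it is divisible by each $t-q^j$.
\end{proof}

\section{Serre relations and the vanishing of constant terms}\label{sec:serre}

\subsection{An algebra of constructible functions}

In the algebra of constructible functions of $\wQ$, put $E_i:=e_i$ for heavy $i$ and $E_i:=\sum_c e_{(i,c)}$ for light $i$. Let $\U$ be the subalgebra generated by the $E_i$. It is graded by total dimension. Define
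\[ a_{ii}:=2,\qquad a_{ij}:=-k_{\min(i,j)}/k_i\ \text{ if }|i-j|=1,\qquad a_{ij}:=0\ \text{ otherwise}. \]
Thus $a_{N+1,N}=-k$, and all other entries next to the diagonal equal $-1$.

\begin{lemma}\label{lem:presentation}
The relations $\ad(E_i)^{1-a_{ij}}E_j=0$, for $i\ne j$, are defining relations of $\U$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Schofield} we may work in the Kac--Moody algebra of $\wQ$. Define $F_i$ and $H_i$ by summing the other Chevalley generators over the colours. Vertices lying above the same $i$ are never adjacent, so
\[ [E_i,F_j]=\delta_{ij}H_i,\qquad [H_i,E_j]=a_{ij}E_j,\qquad [H_i,F_j]=-a_{ij}F_j. \]
The operators $\ad E_i$ and $\ad F_i$ are locally nilpotent. Hence the Serre relations hold, by the representation theory of $\mathfrak{sl}_2$.

We obtain a graded homomorphism from the Lie algebra defined by all these relations. It is injective on the Cartan subalgebra, because the $H_i$ are linearly independent. The matrix $(k_ia_{ij})$ is symmetric, so the homomorphism is injective by the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}. The Poincar\'e--Birkhoff--Witt theorem finishes the proof.
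\end{proof}

Let $\one_\beta$ be the characteristic function of all representations of total dimension $\beta$. Let $\one^{ss}_\beta$ be that of the semistable ones. Every representation is filtered by its parts supported at the vertices $\ge i$, and this gives
\begin{equation}\label{eq:one}
\one_\beta=\frac{E_{2N}^{\beta_{2N}}}{\beta_{2N}!}\cdots\frac{E_1^{\beta_1}}{\beta_1!}.
\end{equation}
The uniqueness of the Harder--Narasimhan filtration gives
\begin{equation}\label{eq:HN}
\one_\beta=\sum\one^{ss}_{\beta^1}*\cdots*\one^{ss}_{\beta^r}.
\end{equation}
The sum runs over all decompositions $\beta=\beta^1+\dots+\beta^r$ with strictly decreasing slopes. By induction on $|\beta|$, it follows that $\one^{ss}_\beta\in\U$.

\begin{lemma}\label{lem:Euler}
If $\beta$ and $\gamma$ are semistable and $\beta$ has the larger slope, then $\langle\beta,\gamma\rangle\le0$.
\end{lemma}

\begin{proof}
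Let $X,Y$ be semistable representations of total dimensions $\beta,\gamma$. Let $X_c$ be obtained from $X$ by shifting all colours by $c$. It is semistable with the same slope as $X$, so $\operatorname{Hom}(X_c,Y)=0$. Hence the Euler form of $\wQ$ is nonpositive on each pair $(X_c,Y)$.

The sum of these $k$ Euler forms is $\langle\beta,\gamma\rangle$. Indeed, the terms coming from heavy vertices and from the arrows leaving them are repeated $k$ times. In the remaining terms, every colour of $X$ meets every colour of $Y$ exactly once.
\end{proof}

\subsection{Constant terms as a linear form on $\U$}

Fix $0<q<1$ and put $t=q^l$, with $l\ge1$ an integer. Then $\Phi_\beta$ is a rational function, symmetric in the variables of each type. Apart from monomials, its factors are
\begin{align}
&(z/z';q)_{k_il}\,(z'/z;q)_{k_il}&&\text{for $z,z'$ of type $i$,}\label{eq:zero}\\
&1/(y/z;q)_{k_il}&&\text{for $z$ of type $i$ and $y$ of type $i+1$.}\label{eq:pole}
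\end{align}

Consider a word $w=E_{i_1}\cdots E_{i_n}$ of degree $\beta$. Name the variables $y_1,\dots,y_n$ so that $y_a$ has type $i_a$. Define $\mathcal F(w)$ as the integral of $\Phi_\beta$ over a torus with
\[ |y_1|\ll|y_2|\ll\dots\ll|y_n|. \]
We extend $\mathcal F$ linearly to the free algebra on the $E_i$.

\begin{lemma}\label{lem:Serre}
The linear form $\mathcal F$ descends to $\U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:presentation}, we must show that $\mathcal F$ vanishes on $u\cdot\ad(E_i)^m(E_j)\cdot v$, where $u,v$ are words and $m=1-a_{ij}$. Let $y$ be the variable of the letter $E_j$. Let $z_1,\dots,z_m$ be the variables of the successive letters $E_i$. We place these $m+1$ variables in an annulus far from all other circles.

The $a$-th commutator compares two positions of the circle of $z_a$: inside and outside the circles of $y,z_1,\dots,z_{a-1}$. The factors \eqref{eq:zero} are Laurent polynomials. Hence the only poles crossed come from the factor linking $z_a$ with $y$. If $|i-j|>1$ there is no such factor, and we are done.

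Let $|i-j|=1$. The poles in question are simple and lie at $z_a=q^{\pm r}y$, where the sign depends only on $j-i$ and
\[ 0\le r<k_{\min(i,j)}\,l=(m-1)k_il. \]
Up to sign, the quantity to be computed is thus an integral of a sum of iterated residues at the points $z_a=q^{\pm r_a}y$. Among $m$ integers $r_1,\dots,r_m$ in this range, two differ by less than $k_il$. The factor \eqref{eq:zero} of the corresponding pair of variables is then zero. So every iterated residue vanishes.
\end{proof}

\begin{lemma}\label{lem:scaling}
Let $u,v\in\U$ have degrees $\beta,\gamma$. If $\si(\beta)-l\langle\beta,\gamma\rangle>0$, then $\mathcal F(u*v)=0$.
\end{lemma}

\begin{proof}
We may assume that $u$ and $v$ are words. Multiply the radii of the variables of $u$ by $\varepsilon<1$. No pole is crossed, so the integral does not change.

As $\varepsilon\to0$, the monomial in $\Phi_{\beta+\gamma}$ has order $\varepsilon^{\si(\beta)}$. A factor \eqref{eq:zero} linking a variable of $u$ with a variable of $v$ has order $\varepsilon^{-k_il}$. A factor \eqref{eq:pole} has order $\varepsilon^{k_il}$ if $z$ belongs to $u$ and $y$ belongs to $v$. All other factors are bounded. The integrand is therefore $O(\varepsilon^{\si(\beta)-l\langle\beta,\gamma\rangle})$, which tends to zero.
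\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanish}}

The integrand is homogeneous of degree $\si(\beta)$. We may therefore assume that $\si(\beta)=0$ and that $\beta$ is not semistable. By \eqref{eq:one} we have
\[ Z_\beta(q,q^l)=\mathcal F(\one_\beta)\prod_i\beta_i!\,. \]
Consider a nonzero term of \eqref{eq:HN}. It has $r\ge2$, and all the $\beta^j$ are semistable. The slopes decrease strictly and $\si(\beta)=0$, so $\si(\beta^1)>0$. Lemma~\ref{lem:Euler} gives $\langle\beta^1,\beta-\beta^1\rangle\le0$. By Lemma~\ref{lem:scaling}, the form $\mathcal F$ kills this term. Hence $Z_\beta(q,q^l)=0$.

Letting $q\to1$ shows that $Z_\beta(\theta)=0$ for all positive integers $\theta$. To pass to all $\theta>0$, expand the factors $\Pi$ in power series. Homogeneity in the variables of each type determines the degree taken from each $\Pi$, so only finitely many terms contribute.

Each term is a product of integrals $\int\varphi\,\Delta$, where $\varphi$ is a symmetric Laurent polynomial with coefficients in $\mathbb Q[\theta]$. The ratio $\int\varphi\,\Delta\big/\int\Delta$ is the coefficient of $1$ in the expansion of $\varphi$ in Laurent Jack polynomials, so it is rational in $\theta$. Thus $Z_\beta(\theta)$ is a rational function of $\theta$ multiplied by a positive function. The rational function has infinitely many zeros, so it is zero.\qed

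\section{Cumulants and flagged representations}\label{sec:cumulants}

\subsection{A small cumulant property}

Let $V$ be the set indexing the variables of $\Phi_\beta$. Write $i(a)$ for the type of $a\in V$, and $\si_a:=\si_{i(a)}$. A subset $A\subset V$ has a dimension vector $\beta(A)$, which counts its elements of each type. We put $\si(A):=\si(\beta(A))$ and $Z(A):=Z_{\beta(A)}(\theta)$.

We call $A$ \emph{balanced} if $\beta(A)$ is balanced. We call it \emph{minimal} if it is balanced and has no set partition into two or more balanced blocks.

The cumulants of the family $Z$ are
\[ \kappa(A):=\sum_\pi(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}Z(B), \]
where $\pi$ runs over the set partitions of $A$. By M\"obius inversion they are characterized by
\begin{equation}\label{eq:moments}
Z(A)=\sum_\pi\prod_{B\in\pi}\kappa(B).
\end{equation}
If $A$ is not balanced, every $\pi$ has a block that is not balanced. So Theorem~\ref{thm:vanish} gives
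\begin{equation}\label{eq:kappazero}
\kappa(A)=0\quad\text{unless $A$ is balanced.}
\end{equation}

Consider a directed graph on $A$. A subset of $A$ is \emph{closed} if no edge leaves it. The \emph{slope} of a subset $B$ is $\si(B)/|B|$. We define semistable and stable graphs as in Section~\ref{sec:quivers}, with closed subsets in place of subrepresentations. A stable graph is connected.

Suppose that $\si(A)=0$ and that the graph is an oriented tree. For an edge $e$, let $A_e$ be the component containing the head of $e$ after $e$ is removed. For every function $h\colon A\to\R$ we have
\begin{equation}\label{eq:heights}
\sum_a\si_ah(a)=\sum_{e=(a\to b)}\si(A_e)\,\big(h(b)-h(a)\big).
\end{equation}
Taking for $h$ the indicator of a closed subset shows that the tree is stable if and only if $\si(A_e)<0$ for all $e$.

Give an edge $a\to b$ the weight
\[
m(a\to b):=\begin{cases}k_{i(a)}&\text{if }i(b)=i(a)+1,\\-k_{i(a)}&\text{if }i(b)=i(a),\\0&\text{otherwise.}\end{cases}
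\]

\begin{lemma}\label{lem:small}
If $\si(A)=0$, then $\kappa(A)=\theta^{|A|-1}T(A)+O(\theta^{|A|})$ as $\theta\to0^+$, where
\[ T(A):=\sum_{\tau}\prod_{e\in\tau}\frac{m(e)}{|\si(A_e)|} \]
and the sum runs over the stable oriented trees with vertex set $A$.
\end{lemma}

\begin{proof}
The integrand of $Z(A)$ has the form $\prod_ax_a^{\si_a}\prod_{\{a,b\}}(1+f_{ab})$, where $f_{ab}$ depends only on $x_a/x_b$. Expand the product as a sum over simple graphs on $A$. The integral factors over connected components. By \eqref{eq:moments}, $\kappa(A)$ is therefore the sum of the contributions of the connected graphs.

We have $1+f_{ab}=e^{\theta g_{ab}}$, where
\[ g_{ab}=\sum_{n\ge1}\frac1n\Big(m(a\to b)\,(x_b/x_a)^n+m(b\to a)\,(x_a/x_b)^n\Big). \]
On our torus, $g_{ab}$ is either bounded or a positive multiple of $\log|1-x_a/x_b|$. Hence $f_{ab}=\theta g_{ab}+O(\theta^2)$ in $L^p$ for every $p<\infty$. By H\"older's inequality, only spanning trees contribute to the order $\theta^{|A|-1}$.

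For a spanning tree, the ratios along the edges are independent coordinates on the torus. Choosing a term of each $g_{ab}$ orients the tree and attaches an integer $n_e\ge1$ to each edge. The resulting monomial is constant exactly when $\si(A_e)+n_e=0$ for all $e$. This gives the formula.
\end{proof}

\subsection{Positivity of the minimal cumulants}

The sum $T(A)$ has terms of both signs. The heart of the argument is the following statement.

\begin{proposition}\label{prop:T}
If $A$ is minimal, then $T(A)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: ordering the variables.} Write
\[ \frac1{|\si(A_e)|}=\int_0^\infty e^{\si(A_e)u}\,du, \]
and regard $u$ as the increment of a height function along $e$. Fix $a_0\in A$. By \eqref{eq:heights},
\begin{equation}\label{eq:Tint}
T(A)=\int_{\{h\in\R^A:\ h(a_0)=0\}}e^{\sum_a\si_ah(a)}\,\chi(h)\,dh .
\end{equation}
Here $\chi(h)$ is the sum of $\prod_em(e)$ over the stable trees along whose edges $h$ increases. For generic $h$, it depends only on the total order that $h$ induces on $A$.

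\smallskip
\emph{Step 2: colouring the variables.} Give each light element of $A$ a colour, so that every element of $A$ is assigned a vertex of $\wQ$. Put $\widetilde m(a\to b):=1$ if the vertices of $a$ and $b$ are joined by an arrow in this direction. Put $\widetilde m(a\to b):=-1$ if these vertices coincide, and $\widetilde m(a\to b):=0$ otherwise.

Consider a tree with $\prod_em(e)\neq0$. Let $n$ be the number of heavy elements of $A$, and let $s$ be the number of components of the forest induced on the light elements. Contracting these components shows that exactly $n+s-1$ edges have a heavy endpoint. Each of them contributes a factor $k$ to $\prod_em(e)$. On the other hand, exactly $k^s$ colourings give a nonzero value of $\prod_e\widetilde m(e)$. Hence
\[ \chi(h)=k^{n-1}\sum_{\text{colourings}}\widetilde\chi, \]
where $\widetilde\chi$ is defined like $\chi(h)$, with $\widetilde m$ in place of $m$.

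In view of \eqref{eq:Tint}, it suffices to prove that $\widetilde\chi\ge0$ for every order and every colouring, and that $\widetilde\chi>0$ at least once. From now on we fix an order and a colouring.

\smallskip
\emph{Step 3: counting flagged representations.} Only finitely many dimension vectors of $\wQ$ arise from coloured subsets of $A$. Choose a prime $p$ so large that each of them carries a semistable representation over $\overline\F_p$ if and only if it does over $\C$. Let $L$ be a power of $p$.

For $B\subset A$, consider the vector space over $\F_L$ with basis $B$, graded by the vertices of $\wQ$. Let $\Rep_B$ be the space of representations on it in which every arrow sends a basis vector into the span of larger basis vectors. Let $G_B$ be the group of graded automorphisms that preserve the span of each final segment of $B$. For $B,B'\subset A$ put
\[ \widetilde m(B,B'):=\sum_{a\in B,\ b\in B',\ a<b}\widetilde m(a\to b). \]
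Counting matrix entries gives
\[ (L-1)^{|B|}\,\frac{|\Rep_B|}{|G_B|}=L^{\widetilde m(B,B)}. \]
Define $s(B)$ by the left-hand side, with $\Rep_B$ replaced by its semistable part $\Rep_B^{ss}$.

By the Bruhat decomposition, every $G_B$-orbit of graded flags contains exactly one coordinate flag. So the position of the Harder--Narasimhan filtration of an element of $\Rep_B$ is an ordered set partition $(B_1,\dots,B_r)$ of $B$. The block $B_1$ spans the smallest term.

Fix this coordinate flag. The representations having it as their Harder--Narasimhan filtration are block triangular. Their diagonal blocks lie in $\Rep^{ss}_{B_j}$, and their entries from later to earlier blocks are arbitrary. The stabilizer of the flag in $G_B$ has the same block form. Therefore
\begin{equation}\label{eq:rec}
L^{\widetilde m(B,B)}=\sum_{(B_1,\dots,B_r)}\ \prod_{i<j}L^{\widetilde m(B_j,B_i)}\prod_js(B_j),
\end{equation}
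where the sum runs over the ordered set partitions of $B$ with strictly decreasing slopes. This recursion determines $s$.

\smallskip
\emph{Step 4: comparison with graphs.} Consider the directed graphs on $B$ all of whose edges are increasing. Give such a graph the weight
\[ \prod_e\big(L^{\widetilde m(e)}-1\big). \]
The total weight is $L^{\widetilde m(B,B)}$. Each graph has a unique Harder--Narasimhan filtration by closed subsets, and its edges from later to earlier blocks are arbitrary. So the total weights of the semistable graphs also satisfy \eqref{eq:rec}. Hence $s(B)$ is the total weight of the semistable graphs on $B$.

For $\si(B)=0$, let $u(B)$ be the total weight of the stable graphs on $B$. The Jordan--H\"older factors of a semistable graph form a set partition of $B$ into stable graphs of slope zero. The remaining edges induce an acyclic graph on the set of blocks. Conversely, any such data form a semistable graph with these factors. Thus
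\begin{equation}\label{eq:JH}
s(B)=u(B)+\sum_\pi w_\pi\prod_{B'\in\pi}u(B').
\end{equation}
Here $\pi$ runs over the partitions of $B$ into at least two blocks of slope zero, and $w_\pi$ is the total weight of the admissible sets of edges between blocks.

Suppose that $\si(B)=0$ and that $B$ is not balanced. Then $s(B)=0$, and every $\pi$ in \eqref{eq:JH} has a block that is not balanced. Induction on $|B|$ gives $u(B)=0$. Since $A$ is minimal, \eqref{eq:JH} now shows that $s(A)=u(A)$.

Stable graphs are connected, so they have at least $|A|-1$ edges. Consequently
\[ R(L):=\frac{s(A)}{(L-1)^{|A|-1}} \]
is a Laurent polynomial in $L$. Only trees contribute to its value at $L=1$, and this value is $\widetilde\chi$.

\smallskip
\emph{Step 5: geometry.} Consider representations over $\overline\F_p$ whose dimension vector is that of the coloured set $A$. Every semistable one is stable. Otherwise it would be an extension of two semistable representations of slope zero, contradicting the minimality of $A$.

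Let $\mathcal Y$ be the variety of pairs consisting of such a stable representation and a composition series. The simple factors are required to appear in the order prescribed by $A$, starting from its largest element. The variety $\mathcal Y$ is open in a vector bundle over a product of flag varieties, so it is smooth. It is also projective over the locus of stable representations.

By Section~\ref{sec:quivers}, the base change group modulo scalars acts freely on $\mathcal Y$. The quotient $\mathcal X$ is smooth and proper, and it is defined over $\F_p$. By Lang's theorem,
\[ |\mathcal X(\F_L)|=(L-1)\,\frac{|\Rep_A^{ss}|}{|G_A|}=R(L) \]
for every power $L$ of $p$. By Deligne's purity theorem \cite{Del}, the coefficients of $R$ are the even Betti numbers of $\mathcal X$. Hence $\widetilde\chi=R(1)\ge0$, with strict inequality whenever $\mathcal X$ is nonempty.

Finally, $A$ is balanced, so there is a semistable representation over $\overline\F_p$ of total dimension $\beta(A)$. Since $\wQ$ has no oriented cycles, its composition factors are the simple representations at the vertices. Any composition series therefore determines an order and a colouring of $A$ for which $\mathcal X$ is nonempty.
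\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

By \eqref{eq:moments} and \eqref{eq:kappazero},
\[ Z_\beta(\theta)=\sum_\pi\prod_{B\in\pi}\kappa(B), \]
where $\pi$ runs over the partitions of $V$ into balanced blocks. By Lemma~\ref{lem:small}, the term of $\pi$ is $O(\theta^{|\beta|-\#\pi})$, and $\#\pi\le r$. Thus
\[ Z_\beta(\theta)=\theta^{|\beta|-r}\sum_{\#\pi=r}\ \prod_{B\in\pi}T(B)+O(\theta^{|\beta|-r+1}). \]
The last sum is not empty. By the maximality of $r$, every block occurring in it is minimal. Proposition~\ref{prop:T} shows that all its terms are positive.\qed

\end{document}
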